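\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\E}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\R}{\mathbb R}


\title[Quasi-invariance of subordinators]{An elementary proof of
quasi-invariance for a class of subordinators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of von Renesse, Yor and Zambotti
on the quasi-invariance of subordinators with logarithmic singularity,
such as the gamma process, under predictable non-linear transformations
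of their jumps. We write the density as the conditional expectation of
a product, we multiply this product out, and we find that every
non-constant term has mean zero. No stochastic calculus is needed
beyond the compensation formula. The same proof works when the H\"older
assumption is weakened to a Dini condition at the origin.
\end{abstract}

\maketitle

\section{Introduction}

In this note we give a short proof of an absolute-continuity theorem
for a family of subordinators whose best known member is the gamma
process. The latter is the subordinator $(\gamma_t)_{t\geq 0}$ with no
drift and with L\'evy measure $x^{-1}e^{-x}\,dx$. Near the origin this
measure is close to $dx/x$, which is invariant under dilations, and one
may therefore hope to rescale all the jumps of $\gamma$ without making
its law singular on any bounded time interval.

Tsilevich-Vershik-Yor \cite{tvy} showed that this is indeed possible:
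if $c$ is deterministic and bounded away from $0$ and $\infty$, then
$(\int_0^t c_s\,d\gamma_s)_{t\leq T}$ and $(\gamma_t)_{t\leq T}$ have
equivalent laws. For deterministic rescalings of more general
completely random measures, see Ibraheem-Lytvynov \cite{il}. Von
Renesse-Yor-Zambotti \cite{ryz} allowed the transformation of the jumps
to be non-linear and to depend on the past of the process, and they
found the density for all L\'evy measures with a singularity of the
type $g_0\,dx/x$. It is their theorem that we prove here.

The whole proof is contained in section \ref{section:proof}. In section
\ref{section:dini}, which is not needed for the main result, we relax
the regularity assumption on the transformation.

\subsection{The main result}\label{setting}

Let $\xi=(\xi_t)_{t\geq 0}$ be a subordinator of the class $(\cL)$ of
\cite{ryz}. This means that $\xi_0=0$, that there is no drift, and that
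the L\'evy measure is $\nu(dx)=g(x)\,dx$ on $]0,\infty[$, where
\begin{enumerate}
\item[(H1)] $g>0$ and $\int_1^\infty g(x)\,dx<\infty$;
\item[(H2)] $\int_0^1|g(x)-g_0/x|\,dx<\infty$ for some constant
$g_0\geq 0$.
\end{enumerate}
The Laplace exponent of $\xi$ is the finite non-decreasing function
\[
\Psi(\lambda):=\int_0^\infty\left(1-e^{-\lambda x}\right)g(x)\,dx,
\qquad \lambda\geq 0.
\]
We write $\cF_t:=\sigma(\xi_s:s\leq t)$, and $\cP$ for the
corresponding predictable $\sigma$-algebra. As usual, $\xi$ is realized
as the coordinate process on the space $\Omega$ of non-decreasing
c\`adl\`ag paths starting at $0$, equipped with $\cF_\infty$; see
Remark \ref{canonical} for the role of this choice.

Let $h:\R_+\times\Omega\times\R_+\to\R_+$ be
$\cP\otimes\cB_{\R_+}$-measurable. We assume that there are constants
$\kappa>1$ and $\alpha\in\,]0,1[$ such that a.s., for all $s,x,y\geq 0$,
\begin{equation}\label{bounds}
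\kappa^{-1}\leq h(s,x)\leq\kappa,
\end{equation}
\begin{equation}\label{holder}
|h(s,x)-h(s,y)|\leq\kappa\,|x-y|^\alpha.
\end{equation}
The transformation and the transformed process are
\[
H(s,x):=\int_0^x h(s,y)\,dy, \qquad
\xi^H_t:=\sum_{s\leq t}H(s,\Delta\xi_s),
\]
where $\Delta\xi_s:=\xi_s-\xi_{s-}$. Sums and products involving
$\Delta\xi_s$ always run over the jump times of $\xi$. The result to be
proved, which is Theorem 1.2 in the arXiv version of \cite{ryz}, reads
as follows.

\begin{theorem}[von Renesse-Yor-Zambotti]\label{main}$ $
\begin{enumerate}
\item The formula
\[
M^H_t:=\exp\left(g_0\int_0^t\log h(s,0)\,ds\right)\prod_{s\leq t}
\frac{h(s,\Delta\xi_s)\,g(H(s,\Delta\xi_s))}{g(\Delta\xi_s)}
\]
defines an a.s. positive $(\cF_t,\bbP)$-martingale of mean $1$. There
is exactly one probability measure $\bbP^H$ on $\cF_\infty$ which
coincides with $M^H_t\cdot\bbP$ on $\cF_t$ for every $t\geq 0$.
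\item The law of $\xi^H$ under $\bbP^H$ is the law of $\xi$ under
$\bbP$.
\end{enumerate}
\end{theorem}

\subsection{A parallel with the earlier proofs}

In \cite{ryz} the density is identified with a Dol\'eans exponential.
The stochastic equation which it solves shows that it is a local
martingale, hence a supermartingale; this gives a bound on its total
variation, and this bound shows that it is a true martingale. The
compensator is first estimated, by splitting an integral into a tail
and five further pieces, and then computed by a separate passage to the
limit. One could also appeal to the Girsanov theorem for random
measures \cite[Chap.~III]{js} and to the criteria of L\'epingle-M\'emin
\cite{lm}, but the compensator would still have to be estimated and
computed.

We keep from \cite{ryz} the reduction to Laplace transforms and, in
substance, the statements of its two lemmas. We replace the proofs of
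both. For the first, we add to $\xi$ independent Poisson ``jumps of
size zero''. They turn the exponential factor of the density into
further factors of the product, and what remains is to expand a
product. No stochastic equation, local martingale or stopping time
appears. For the second, a single identity with three terms gives the
estimate and the value of the integral together.

The ingredients have their own history. Writing the exponential of an
integral as the mean of a product over Poisson times is known in
simulation as the Poisson estimator, see Wagner \cite{wagner} and
Beskos et al.\ \cite{bprf}. The expansion of the product is a form of
the Peano series, see Gill-Johansen \cite{gj}. The closest use of such
an expansion that we know is by Privault \cite{privault}, who proves
Girsanov identities, even for anticipating transformations, by showing
that each term of a series of multiple Poisson integrals is centred;
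see also Breton-Privault \cite{bp}. In \cite{privault} integrability is
a hypothesis and the terms are computed with the Skorohod integral,
whereas here one recursion gives both integrability and centring.
Finally, Lemma \ref{frullani} is a non-linear version of Frullani's
integral.

\section{An expansion of the density}\label{section:proof}

Following \cite{ryz}, we obtain both parts of Theorem \ref{main} from
one family of martingales.

\begin{prop}\label{prmain}
For every bounded measurable $\lambda:\R_+\to\R_+$, the process
\[
M^{H,\lambda}_t:=M^H_t\,\exp\left(\int_0^t\Psi(\lambda_s)\,ds
-\int_0^t\lambda_s\,d\xi^H_s\right),\qquad t\geq 0,
\]
is well defined and is an a.s. positive $(\cF_t,\bbP)$-martingale of
mean $1$.
\end{prop}

This statement is not affected if the $\bbP$-null sets are added to the
filtration. We add them while proving it, and we may then suppose that
\eqref{bounds} and \eqref{holder} hold for every $\omega$, by setting
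$h=1$ on the exceptional set.

Our probabilistic tool is the compensation formula
\cite[Proposition XII.1.10]{reyo}. Let $\eta$ be a subordinator with
L\'evy measure $\mu$, adapted to a filtration $(\cG_t)$, whose
increments after time $t$ are independent of $\cG_t$ for each $t$. If
$W(s,\omega,x)\geq 0$ is measurable for the product of the
$(\cG_t)$-predictable and the Borel $\sigma$-algebras, then
\begin{equation}\label{comp}
\E\sum_{s\leq t,\ \Delta\eta_s>0}W(s,\Delta\eta_s)
=\E\int_0^t ds\int W(s,x)\,\mu(dx).
\end{equation}
By linearity, this extends to signed $W$ when it is finite for $|W|$.

\begin{lemma}\label{product}
Let $F:\R_+\times\Omega\times\,]0,\infty[\,\to\,]-1,\infty[$ be
$\cP\otimes\cB_{]0,\infty[}$-measurable, with
$\int|F(s,x)|\,\nu(dx)\leq C$ for a constant $C$ and all $(s,\omega)$.
Set $a_s:=-\int F(s,x)\,\nu(dx)$. Then the product in
\[
Z_t:=\exp\left(\int_0^t a_s\,ds\right)
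\prod_{s\leq t}\big(1+F(s,\Delta\xi_s)\big)
\]
a.s. converges absolutely, and $Z$ is an a.s. positive
$(\cF_t)$-martingale of mean $1$.
\end{lemma}

\noindent{\it Proof}. On a product extension of $\Omega$, let $N$ be a
Poisson process of rate $1$ independent of $\xi$, and let $(\cG_t)$ be
the completed filtration of $(\xi,N)$. A.s. the two processes never
jump together. We set
\[
f_s:=F(s,\Delta\xi_s)\ \text{ if $\xi$ jumps at $s$},\qquad
f_s:=a_s\ \text{ if $N$ jumps at $s$},
\]
and $f_s:=0$ at all other times. The process $a$ is predictable and
$|a|\leq C$. Applying \eqref{comp} to $\xi$ and to $N$ and adding, we
get for every $(\cG_t)$-predictable $V$ with
$\int_0^t\E|V_s|\,ds<\infty$
\begin{equation}\label{centred}
\E\sum_{s\leq t}|V_sf_s|\leq 2C\int_0^t\E|V_s|\,ds,
\qquad \E\sum_{s\leq t}V_sf_s=0.
\end{equation}
Taking $V=1$, we see that $\sum_{s\leq t}|f_s|<\infty$ a.s. Hence the
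product in $Z_t$ converges absolutely, and $Z_t>0$ because each factor
is positive. We may also multiply out
\[
\Pi_t:=\prod_{s\leq t}(1+f_s)=\sum_{n\geq 0}S_n(t),
\]
where $S_0:=1$ and, singling out the last time,
\[
S_n(t):=\sum_{s_1<\dots<s_n\leq t}f_{s_1}\cdots f_{s_n}
=\sum_{s\leq t}S_{n-1}(s-)\,f_s,\qquad n\geq 1.
\]
The process $S_{n-1}(s-)$ is adapted and left-continuous, hence
predictable. By induction, the inequality in \eqref{centred} bounds
$\E|S_n(t)|$ and $\E|S_n(t-)|$ by $(2Ct)^n/n!$, so that the series
converges in $L^1$. For $u\leq t$ and $A\in\cF_u$, the equality in
\eqref{centred} with $V_s=1_A\,1_{(s>u)}\,S_{n-1}(s-)$ says that
$\E(1_AS_n(t))=\E(1_AS_n(u))$. Summing over $n$,
\begin{equation}\label{mart}
\E(1_A\,\Pi_t)=\E(1_A\,\Pi_u).
\end{equation}

It remains to average over $N$, with $\xi$ fixed. Given $N_t=k$, the
jump times of $N$ in $[0,t]$ are $k$ independent uniform points, whence
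\[
\E\Big(\prod_{s\leq t,\ \Delta N_s=1}(1+a_s)\,\Big|\,\xi\Big)
=\sum_{k\geq 0}\frac{e^{-t}}{k!}\left(\int_0^t(1+a_s)\,ds\right)^k
=\exp\left(\int_0^t a_s\,ds\right).
\]
Thus $Z_t=\E(\Pi_t\,|\,\xi)$. In particular $Z_t$ is integrable, and
\eqref{mart} becomes $\E(1_AZ_t)=\E(1_AZ_u)$. Since $Z$ is adapted and
$Z_0=1$, the proof is complete. \qed

\medskip
We shall use Lemma \ref{product} with
\begin{equation}\label{defF}
F(s,x):=e^{-\lambda_sH(s,x)}\,\frac{h(s,x)\,g(H(s,x))}{g(x)}-1,
\qquad x>0.
\end{equation}
The next lemma provides the constant $C$ and the value of $a_s$.

\begin{lemma}\label{frullani}
Fix $(s,\omega)$ and $\ell\geq 0$, write $\phi:=H(s,\cdot)$, and set
$D:=e^{-\ell\phi}\,\phi'\,g(\phi)-g$. Then
\[
\int_0^\infty|D|\,dx\leq C_0+\Psi(\ell),\qquad
\int_0^\infty D\,dx=-\Psi(\ell)-g_0\log h(s,0),
\]
where $C_0<\infty$ depends only on $g$, $\kappa$ and $\alpha$.
\end{lemma}

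\noindent{\it Proof}. Let
$r_\ell(x):=e^{-\ell x}g(x)-g_0\,x^{-1}1_{(x\leq 1)}$. By (H1) and (H2)
the function $r_0$ is integrable, and $r_0-r_\ell$ is non-negative with
integral $\Psi(\ell)$. By \eqref{bounds}, $\phi$ is an increasing
bijection of $\R_+$ and $b:=\phi^{-1}(1)$ lies in
$[\kappa^{-1},\kappa]$. We have
\begin{equation}\label{three}
D=\underbrace{\phi'\,r_\ell(\phi)-r_0}_{D_1}
\ +\ g_0\underbrace{\Big(\frac{\phi'}{\phi}-\frac1x\Big)
1_{(x\leq b)}}_{D_2}
\ +\ g_0\underbrace{\frac{1_{(x\leq b)}-1_{(x\leq 1)}}{x}}_{D_3}.
\end{equation}
On $]0,b]$, the term $D_2$ is the derivative of $\log(\phi(x)/x)$, a
function which goes from $\log h(s,0)$ to $-\log b$. Moreover
$|D_2(x)|\leq\kappa^2x^{\alpha-1}$, because $\phi(x)\geq x/\kappa$ and,
by \eqref{holder}, $|x\phi'(x)-\phi(x)|\leq\kappa x^{1+\alpha}$. Using
the substitution $y=\phi(x)$ for $D_1$, we obtain
\begin{align*}
\|D_1\|_1&\leq 2\|r_0\|_1+\Psi(\ell), &
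\textstyle\int D_1\,dx&=-\Psi(\ell),\\
\|D_2\|_1&\leq\kappa^{2+\alpha}/\alpha, &
\textstyle\int D_2\,dx&=-\log b-\log h(s,0),\\
\|D_3\|_1&\leq\log\kappa, &
\textstyle\int D_3\,dx&=\log b.
\end{align*}
Inserting these into \eqref{three} gives both claims. \qed

\medskip\noindent
{\it Proof of Proposition \ref{prmain}}. For $F$ as in \eqref{defF},
the function $F(s,\cdot)\,g$ is the function $D$ of Lemma
\ref{frullani} with $\ell=\lambda_s$. Hence Lemma \ref{product} applies
with
\[
C=C_0+\Psi(\sup\lambda),\qquad a_s=\Psi(\lambda_s)+g_0\log h(s,0).
\]
For $\lambda=0$ we have $Z=M^H$, which is therefore well defined. Since
$\xi^H_t\leq\kappa\,\xi_t<\infty$, for general $\lambda$ we have
$Z=M^{H,\lambda}$. \qed

\medskip\noindent
{\it Proof of Theorem \ref{main}}. The case $\lambda=0$ of Proposition
\ref{prmain} shows that $M^H$ is a positive martingale of mean $1$, so
the probability measures $M^H_t\cdot\bbP$ on the uncompleted
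$\sigma$-algebras $\cF_t$ are consistent. Cutting a path into its
increments $(\xi_{n+u}-\xi_n)_{u\in[0,1]}$, $n\geq 0$, identifies
$\Omega$ with a countable product of standard Borel spaces, in which
the first $n$ coordinates generate $\cF_n$. Kolmogorov's extension
theorem then yields the existence and uniqueness of $\bbP^H$.

For each $t$, the bound $\xi^H_t\leq\kappa\,\xi_t$ holds $\bbP$-a.s.
and hence $\bbP^H$-a.s., so $\xi^H$ is finite and c\`adl\`ag under
$\bbP^H$. The identity $\E(M^{H,\lambda}_t)=1$ reads
\[
\E^H\exp\left(-\int_0^t\lambda_s\,d\xi^H_s\right)
=\exp\left(-\int_0^t\Psi(\lambda_s)\,ds\right).
\]
When $\lambda$ is a step function, this says that the increments of
$\xi^H$ under $\bbP^H$ have the same joint Laplace transform as those
of $\xi$ under $\bbP$. The two laws therefore coincide. \qed

\begin{rem}\label{canonical}{\rm
The choice of $\Omega$ was used only to glue the measures
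$M^H_t\cdot\bbP$ into a single measure on $\cF_\infty$; the rest of the
proof is valid on any probability space carrying $\xi$. Some such
choice is implicit in the statement of \cite{ryz}. Indeed, for the
gamma process and $h=2$, the ratio $\xi_t/t$ tends to $1$ under $\bbP$
and to $1/2$ under $\bbP^H$, so that $\bbP^H$ ceases to exist if a
suitable $\bbP$-null set is removed from $\Omega$.
}
\end{rem}

\section{Quasi-invariance under a Dini condition}\label{section:dini}

In this section we point out that the regularity of $h(s,\cdot)$
matters only at the origin, as the decomposition \eqref{three}
suggests.

\begin{theorem}\label{dini}
Theorem \ref{main} remains true if \eqref{holder} is replaced by the
following assumption: there is a constant $K<\infty$ such that a.s.
\[
\int_0^1|h(s,x)-h(s,0)|\,\frac{dx}{x}\leq K,\qquad\forall\,s\geq 0.
\]
\end{theorem}

\noindent{\it Proof}. Only the proof of Lemma \ref{frullani} needs to
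be checked, with $\phi'$ standing for $h(s,\cdot)$. By \eqref{bounds},
$\phi$ is bi-Lipschitz. Hence the substitution $y=\phi(x)$ is still
valid, the terms $D_1$ and $D_3$ are treated as before, and
$\log(\phi(x)/x)$ is locally absolutely continuous on $]0,\infty[$. Let
$\delta(x):=|h(s,x)-h(s,0)|\leq\kappa$, so that
$\int_0^\kappa\delta(x)\,dx/x\leq K+\kappa\log\kappa$. First,
\[
\Big|\frac{\phi(x)}{x}-h(s,0)\Big|\leq\frac1x\int_0^x\delta(y)\,dy
\leq\int_0^x\delta(y)\,\frac{dy}{y}\longrightarrow 0
\qquad\text{as }x\downarrow 0.
\]
Next, on $]0,b]$ we have
$|D_2(x)|\leq\kappa\,x^{-1}|h(s,x)-\phi(x)/x|$, and by Fubini's theorem
\[
\|D_2\|_1\leq\kappa\int_0^\kappa\left(\frac{\delta(x)}{x}
+\frac1{x^2}\int_0^x\delta(y)\,dy\right)dx
\leq 2\kappa\,(K+\kappa\log\kappa).
\]
Thus $\int D_2\,dx$ keeps the same value, and Lemma \ref{frullani}
holds with a constant $C_0$ depending only on $g$, $\kappa$ and $K$.
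\qed

\end{document}
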